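# Gauge-invariant production of $W^+W^-$ pairs by off-shell photons and weak bosons in proton-proton collisions with rapidity gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the Standard Model helicity amplitudes for $W^+W^-$ production in $k_T$-factorization, with full dependence on both virtualities. They include photon, $Z$, $W$ and Higgs exchange and $W$ emission from the quark lines. At tree level, for bounded transverse momenta, the resulting formula is shown to reproduce the cross section with a rapidity veto up to $O(e^{-\eta_{\rm cut}})$, uniformly in the collision energy. Its photon-photon part has a one-line square, which obeys a two-sided bound at all masses and virtualities. At large pair mass, longitudinal $W$ production survives, and the factorization between single and double dissociation becomes an inequality.

## 1. Introduction

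Photon-induced $W^+W^-$ production tests the quartic gauge coupling at the LHC [1]. Events are selected with a track veto, so the protons may dissociate and the exchanged bosons may be far off shell.

In [2,3] this reaction was calculated in $k_T$-factorization, using off-shell fluxes but *on-shell* $\gamma\gamma\to W^+W^-$ amplitudes. Virtualities of order $m_W^2$ were found to be important. In [4,3] the remnant gap survival factors for double and single dissociation were found to satisfy $S_{R,DD}\approx S_{R,SD}^2$. Photon distributions with a veto were studied in [5].

In [6] it was shown that the off-shell photon diagrams alone are gauge dependent, and that they grow with energy in the unitary gauge. The remedy adopted there was to switch, above a matching scale, to a numerical evaluation of all $qq'\to W^+W^-qq'$ diagrams. That calculation is the present standard. It does not supply a gauge-invariant off-shell matrix element for $k_T$-factorization.

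Such matrix elements are known for two gluons in QCD [7,8]. In the electroweak theory they have been obtained for one produced boson [9,10].

Here we obtain the $W^+W^-$ vertex, which to our knowledge is new. We prove that it is the correct matrix element for events with large gaps, and we work out its consequences analytically.

## 2. Our approach

We consider the elastic, single dissociative and double dissociative categories of [3]. At parton level we keep all $O(g^4)$ tree diagrams in which each massless quark line stays on the side of its parent proton. Gluon exchange and soft rescattering are not included.

We write $m=m_W$ and $a\cdot b=a^+b^-+a^-b^+-\mathbf a\cdot\mathbf b$. The quarks lose momenta $q_1,q_2$, with $q_1^+=x_1\sqrt{s/2}$ and $q_2^-=x_2\sqrt{s/2}$. These are fractions $z_1,z_2$ of the quark momenta. The $W$ bosons have momenta $p_1,p_2$, and
$$k=p_1+p_2,\qquad M^2=k^2,\qquad S=x_1x_2s,\qquad \xi_j=p_j^+/k^+ .$$
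For $z_i\to0$ we have $S=M^2+\mathbf k^2$. The cross section is
$$
\frac{d\sigma}{dy_1dy_2d^2\mathbf p_1d^2\mathbf p_2}=\frac1{16\pi^2}\int\frac{d^2\mathbf q_1}{\pi}\frac{d^2\mathbf q_2}{\pi}\,\delta^{(2)}(\mathbf k-\mathbf q_1-\mathbf q_2)\,
\mathcal F^{aa'}_1\mathcal F^{bb'}_2\,{\rm Tr}\big[\mathcal A_{ab}\mathcal A_{a'b'}^T\big].\tag1
$$
We give the matrix elements $\mathcal A$ and their derivation first, then the fluxes $\mathcal F$, and finally the accuracy of (1).

**Matrix elements.** Add a third direction $n$ to the transverse plane. The light-cone polarization of a $W$ is then a three-vector $e_j$, with $e_j=n$ for the longitudinal state. Define
$$
P_1=\mathbf p_1+mn,\quad P_2=\mathbf p_2-mn,\quad L_j=P_j-\mathbf q_2,\quad \kappa=\xi_2P_1-\xi_1P_2,\quad \tilde P=P/P^2,
$$
$$
D_1=L_1^2+\frac{\xi_1}{\xi_2}P_2^2,\quad D_2=L_2^2+\frac{\xi_2}{\xi_1}P_1^2,\quad \beta_j=\frac{L_j^2}{D_j},\quad\Delta=\beta_1+\beta_2-1 .
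$$
A quark of charge $Q$ and isospin $T^3$, with $Q_Z=T^3-s_w^2Q$, enters through
$$
V=\frac{e^2Q}{\mathbf q^2}+\frac{g^2Q_Z}{\mathbf q^2+m_Z^2},\qquad \zeta=\frac{g^2Q_Z}{2c_w^2(\mathbf q^2+m_Z^2)},\qquad U=\frac{g^2}{\sqrt2\,(\mathbf q^2+m^2)} .\tag2
$$
The coupling $U$ applies when a left-handed quark emits a $W$. Note that $R\equiv\mathbf q^2V+2m^2\zeta=g^2T^3$.

For $z_1,z_2\to0$ the four-body amplitude tends, up to a phase, to $\mathcal T=4\hat s\;e_1\cdot\mathcal A\,e_2$, where $\hat s=S/(z_1z_2)$. For neutral exchange,
$$
\begin{aligned}
\mathcal A={}&\Delta\,C_1C_2+2(1-\beta_1)\,C_2a_1\otimes\tilde P_2-2\beta_1\,C_2\tilde L_1\otimes c_2\\
&+2(1-\beta_2)\,\tilde P_1\otimes C_2a_2-2\beta_2\,c_1\otimes C_2\tilde L_2-2V_2R_1\,\tilde P_1\otimes\tilde P_2+\frac{\zeta_1\zeta_2\,H}{m_H^2-M^2},
\end{aligned}\tag3
$$
where
$$
C_i=V_i-\zeta_i\,n\otimes n,\qquad a_{1,2}=V_1\mathbf q_1\pm\zeta_1mn,\qquad c_j=a_j-R_1\tilde P_j,
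$$
$$
H=-2m^2+2m\Big(\frac{\kappa\otimes n}{\xi_1}+\frac{n\otimes\kappa}{\xi_2}\Big)-m_H^2\,n\otimes n .
$$

Charged exchange contributes only to double dissociation and does not interfere with (3). Let $W_1$ carry the charge emitted by quark 1. Then
$$
\begin{aligned}
\frac{\mathcal A}{U_1U_2}={}&\sum_{N=\gamma,Z}\lambda_N\bigg\{\xi_2\Big(1-\frac{P_1^2}{\xi_1D_N}\Big)(1-n\otimes n)+\frac2{D_N}\Big[\frac{\xi_2}{\xi_1}P_1\otimes\mathbf q_1-c_N\otimes\Lambda_N\Big]\\
&\qquad\qquad+\frac{\mathcal V_N(\mathbf q_1-\nu\mathbf k)+(\nu-\frac12)\mathcal G_N}{m_N^2-M^2}-\nu(\xi_2-\xi_1)C_N\bigg\}\\
&+\frac{\xi_2}4\Big(2-\frac{P_1^2}{\xi_1D_H}-\frac{P_1^2}{\xi_1D_Z}\Big)n\otimes n+\frac{m\xi_2}{2\xi_1}\Big(\frac1{D_H}-\frac1{D_Z}\Big)P_1\otimes n\\
&-\frac{2\nu}{\xi_2}\tilde P_1\otimes P_2+\frac{H}{4(m_H^2-M^2)} .
\end{aligned}\tag4
$$
Here $\lambda_\gamma=s_w^2$, $\lambda_Z=c_w^2$, $\sigma_N=m_N^2/2m^2$ and $\nu=(\mathbf q_1^2+m^2)/S$. For $N=\gamma,Z,H$ we set $D_N=D_2+m_N^2-m^2$. The remaining symbols are
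$$
C_N=1-\sigma_Nn\otimes n,\qquad \Lambda_N=L_2+(1-\sigma_N)mn,\qquad c_N=\mathbf q_1+(1-\sigma_N)mn-\nu S\tilde P_1,
$$
$$
\mathcal V_N(\epsilon)=-2(\epsilon\cdot\kappa)C_N+\frac{2\kappa\otimes\epsilon}{\xi_1}+\frac{2\epsilon\otimes\kappa}{\xi_2}-2m\sigma_N(\epsilon\otimes n+n\otimes\epsilon),
$$
$$
\mathcal G_N=(\xi_2-\xi_1)m_N^2C_N+\frac{m_N^2}{m}\Big(\frac{\kappa\otimes n}{\xi_1}-\frac{n\otimes\kappa}{\xi_2}\Big).
$$
The matrices $\mathcal A_{ab}$ in (1) are the coefficients of $\chi_1^a\chi_2^b$, where $\chi=(V,\zeta,U)$. The couplings $V$ and $\zeta$ vary independently with the hypercharge and isospin of the quark, so each coefficient is gauge invariant.

**Derivation.** We use three known ideas: eikonal lines as sources of off-shell bosons [11], light-cone scattering in an external field [12], and the Goldstone field as the longitudinal state in an axial gauge [13].

For $z_i\to0$ in Feynman gauge, each quark becomes a light-like Wilson line. We strip off the factor $2\hat s$ and set $k^+=1$. Let $J_i^a$ be the matrix element on line $i$ of the generator $t^a$, with couplings included. Put $\Phi_i=(\mathbf q_i^2+\mathsf m^2)^{-1}J_i$, where $\mathsf m^2$ is the mass matrix.

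The only boson line with zero plus momentum is a single boson attached to quark 2, and its field has $A^+=0$. We may therefore choose the gauge $A^+=0$. Quark 2 then acts only through the external field $A^-=-\Phi_2$.

Line 1 couples to fields $A^-=\theta_j$ whose outgoing minus momenta $\omega_j$ add up to zero. Summing over orderings gives, for one, two and three fields,
$$
J_1\cdot\theta,\qquad \frac{J_1\cdot[\theta_1,\theta_2]}{\omega_2},\qquad
-\frac{J_1\cdot[\theta_1,[\theta_2,\theta_0]]}{\omega_0\omega_1}+(1\leftrightarrow2).\tag5
$$
None of these denominators vanishes.

Collect the transverse vector fields and the real scalars $\phi-v$ into one field $X$. Its gauge variation is $\delta_\theta X=K\theta+iT_\theta X$, with $K\theta=(\partial_i\theta,\,it_\theta v)$ and $T_\theta$ antisymmetric. The bosonic Lagrangian is
$$
\mathcal L=\partial_-X\cdot(\partial_+X-\delta_{A^-}X)+\tfrac12(\partial_-A^-)^2-\mathcal U,\qquad
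\mathcal U=\tfrac14F_{ij}^2+\tfrac12(D_i\phi)^2+V_{\rm Higgs}.\tag6
$$
Shift $A^-=-\partial_-^{-1}K^\dagger X+B$. Then $B$ is instantaneous, and $X$ has propagator $(\mathsf m^2-p^2)^{-1}$, each Goldstone field having the mass of its vector boson. A wave $Y\propto e^{ipx}$ is accompanied by $A^-=\theta=iK^\dagger Y/p^+$. Three rules follow from (6).

(a) The field of quark 2 turns a wave $Y$ into $Y'=2p^+[\mathsf m^2-(p-q_2)^2]^{-1}T_{\Phi_2}Y$. It has no other bosonic vertex.

(b) The linear field of quark 1 is $Y_0=iK\Phi_1$. Its $A^-$ vanishes, because the accompanying field $J_1$ cancels $B=-J_1$.

(c) An incoming field $(Y,\theta)$ with unit plus momentum couples to two waves through
$$
\mathcal C=(\xi_2-\xi_1)Y_2\cdot T_\theta Y_1+(1+\xi_2)Y_2\cdot T_{\theta_1}Y+(1+\xi_1)Y_1\cdot T_{\theta_2}Y-\mathcal U_3(Y,Y_1,Y_2),\tag7
$$
where $\mathcal U_3$ is the trilinear part of $\mathcal U$.

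For $Y=Y_0$, gauge invariance of $\mathcal U$ gives
$$\mathcal U_3=\mathcal U_2(T_{\Phi_1}Y_1,Y_2)+\mathcal U_2(Y_1,T_{\Phi_1}Y_2),\qquad \mathcal U_2=m_T^2-KK^\dagger,$$
where $m_T$ is the transverse mass of the wave. In the $KK^\dagger$ part we use $T_\theta K\Phi-T_\Phi K\theta=K[\theta,\Phi]$. The two terms containing $\theta_1\cdot[\theta_2,\Phi_1]$ cancel, and $\xi_1Y_2\cdot T_{\theta_1}Y_0+\xi_2Y_1\cdot T_{\theta_2}Y_0$ remains. Adding the second vertex of (5), we find that quark 1 couples to two waves, on or off shell, through
$$
\Gamma(Y_1,Y_2)=(m_{T1}^2-m_{T2}^2)\,Y_2\cdot T_{\Phi_1}Y_1+2Y_2\cdot T_{\theta_1}Y_0+2Y_1\cdot T_{\theta_2}Y_0+\frac{J_1\cdot[\theta_1,\theta_2]}{\omega_2}.\tag8
$$

The field of quark 2 can act on either outgoing boson, on $Y_0$, or on line 1. The sum of all trees is therefore
$$
2\,e_1\cdot\mathcal Ae_2=\Gamma(Y_1',Y_2)+\Gamma(Y_1,Y_2')+\mathcal C(Y_s,\theta_s)-\frac2S\Big\{\frac{J_1\cdot[\theta_1,[\theta_2,\Phi_2]]}{\omega_1}+(1\leftrightarrow2)\Big\}.\tag9
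$$
The $s$-channel field in (9) is
$$
Y_s=\frac{iKJ'-2T_{\Phi_2}Y_0}{\mathsf m^2-M^2},\qquad\theta_s=-iK^\dagger Y_s-J',\qquad J'=\frac2S[\Phi_2,J_1].
$$

It remains to insert the Standard Model algebra. Let $u,\bar u$ be the charged generators, with $u\cdot\bar u=1$ and $[u,\bar u]=\sum_Ng_NN$, where $g_N=g\sqrt{\lambda_N}$. Identify $n$ with $-t_uv/m$ for $W_1$, and with $t_{\bar u}v/m$ for $W_2$. The on-shell waves then have
$$\theta_1=-\frac{P_1\cdot e_1}{\xi_1}\,u,\qquad\theta_2=-\frac{P_2\cdot e_2}{\xi_2}\,\bar u,\qquad\omega_j=\frac{P_j^2}{2\xi_j}.$$
Expanding $\mathcal U$ for a Higgs field $h$ and for a transverse neutral field $\epsilon N$ gives, as matrices in $e_1,e_2$,
$$
\mathcal U_3(h)=\frac hv\big[2m^2(1-n\otimes n)+m(\mathbf k+\mathbf p_2)\otimes n-m\,n\otimes(\mathbf k+\mathbf p_1)+m_H^2\,n\otimes n\big],
$$
$$
\mathcal U_3(\epsilon N)=g_N\big[\epsilon\cdot(\mathbf p_1-\mathbf p_2)C_N+(\mathbf k+P_2)\otimes\epsilon-\epsilon\otimes(\mathbf k+P_1)+2m\sigma_N(\epsilon\otimes n+n\otimes\epsilon)\big].
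$$
Hence (7) gives $\mathcal C(h)=(h/v)H$ and $\mathcal C(\epsilon N)=g_N\mathcal V_N(\epsilon)$.

*Neutral exchange.* The generator $T_{\Phi_i}$ acts as $C_i$ on $W_1$ and as $-C_i$ on $W_2$. Also $T_uY_0=a_2$, $T_{\bar u}Y_0=-a_1$ and $J_1\cdot[u,\bar u]=R_1$. Rule (a) gives $Y_1'=2\xi_1C_2e_1/D_1$ and $Y_2'=-2\xi_2C_2e_2/D_2$, so that
$$
\Gamma(Y_1',Y_2)=\frac{2\xi_1}{D_1}\,e_1\cdot\Big[(L_1^2-P_2^2)C_1C_2+\frac2{\xi_2}C_2a_1\otimes P_2-\frac2{\xi_1}C_2L_1\otimes c_2\Big]e_2,
$$
$$
\Gamma(Y_1,Y_2')=\frac{2\xi_2}{D_2}\,e_1\cdot\Big[(L_2^2-P_1^2)C_1C_2+\frac2{\xi_1}P_1\otimes C_2a_2-\frac2{\xi_2}c_1\otimes C_2L_2\Big]e_2 .
$$
The coefficients of $C_1C_2$ add up to $2\Delta$. Since $J'=0$, the field $Y_s$ is a pure Higgs field, with $h/v=2\zeta_1\zeta_2/(m_H^2-M^2)$. The last term of (9) is $-4V_2R_1(\tilde P_1\cdot e_1)(\tilde P_2\cdot e_2)$. Together these give (3).

*Charged exchange.* Now $\Phi_1=U_1\bar u/g$ and $\Phi_2=U_2u/g$. The field $Y_0=-(U_1/g)(\mathbf q_1+mn)$ is of the same type as $W_2$. Let $\hat v$ be the Higgs direction and $n_Z=-t_Zv/m_Z$, so that $n_Z\cdot n_Z=-1$. The doublet algebra gives $T_ue_1=0$ and
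$$
T_ue_2=\sum_Ng_Ne_2^\perp N+\frac g2(n\cdot e_2)(\hat v-n_Z),\qquad
T_{\bar u}e_1=-\sum_Ng_Ne_1^\perp N-\frac g2(n\cdot e_1)(\hat v+n_Z).
$$
Thus $Y_1'=0$. The wave $Y_2'$ is accompanied by $\theta=-2(U_2/g)\sum_Ng_N(\Lambda_N\cdot e_2)N/D_N$. Inserting it in (8) gives the $t$-channel terms of (4), which are the first line and the third line.

The $s$-channel field has components
$$
Y_s^N=\frac{2U_1U_2g_N}{g^2}\,\frac{\mathbf q_1-\nu\mathbf k+(\nu-\frac12)m_Nn_Z}{m_N^2-M^2},\qquad \frac hv=\frac{U_1U_2}{2(m_H^2-M^2)},
$$
and $B=-2\nu U_1U_2\sum_Ng_NN/g^2$. Apply the simplification leading to (8) to the field $iKN=-\mathbf kN+m_Nn_Z$. This shows that $\mathcal C(m_Nn_Z)=g_N\mathcal G_N$. These fields give the second line of (4) and its Higgs pole. The last term of (9) gives the term $\tilde P_1\otimes P_2$, which completes (4).

**Fluxes.** With quark densities $f$,
$$
\mathcal F^{aa'}(x,\mathbf q)=\frac1{4\pi^2}\int_x^1\frac{dz}z\Big(1-z+\frac{z^2}2\Big)\,\Theta\sum_f\frac xzf\Big(\frac xz\Big)\langle\chi^a\chi^{a'}\rangle .\tag10
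$$
The brackets denote the helicity average, and the two signs of the exchanged charge are added incoherently. The veto $\Theta$ requires
$$(1-z)\,x\sqrt s>z|\mathbf q|\,e^{\eta_{\rm cut}}.$$
For neutral exchange, write (2) as $(V,\zeta)=Q\chi_\gamma+Q_Z\chi_Z$. The flavour sum is then
$$
F_2^\gamma\,\chi_\gamma\chi_\gamma+\tfrac14F_2^{\gamma Z}(\chi_\gamma\chi_Z+\chi_Z\chi_\gamma)+\tfrac14F_2^Z\,\chi_Z\chi_Z .
$$
Thus $W$ emission from the quark lines needs no input beyond the usual structure functions.

At hadronic virtualities, and for elastic protons, only the photon pole matters. There $\mathbf q^4\mathcal F^{VV}/e^2$ is the standard flux built from measured form factors and structure functions [14]. The matrix element is the same in both regions.

**Accuracy.** Let $\mathcal O(p_1,p_2)$ be a smooth weight with compact support above threshold. Take $x_i\sqrt s$ in a compact range, $|\mathbf q_i|\le q_0$ and $z_i\le z_0<1$. The exact parton cross section is
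$$d\hat\sigma=\frac{|\mathcal T|^2}{2\hat s}\,d\Pi_2\prod_i\frac{dz_i\,d^2\mathbf q_i}{16\pi^3(1-z_i)},$$
where $d\Pi_2$ is the phase space of the pair. Compare
$$
G=\prod_i\frac{z_i^2\mathbf q_i^2}{1-z_i}\Big\langle\int d\Pi_2\,\mathcal O\,\frac{|\mathcal T|^2}{16S^2}\Big\rangle,\qquad
G_0=\prod_i\Big(1-z_i+\frac{z_i^2}2\Big)\mathbf q_i^2\,\Big\langle\int d\Pi_2\,\mathcal O\,{\rm Tr}\mathcal A\mathcal A^T\Big\rangle .
$$
Here the brackets average over quark helicities and over the azimuths of $\mathbf q_1$ and $\mathbf q_2$. In $G_0$ we set $k^+=q_1^+$ and $k^-=q_2^-$. Replacing $G$ by $G_0$ gives exactly (1) and (10). We claim that
$$
|G-G_0|\le C\,\big(z_1|\mathbf q_1|+z_2|\mathbf q_2|\big),\tag{11}
$$
with $C$ independent of $s$. The veto implies $z_i|\mathbf q_i|<x_i\sqrt s\,e^{-\eta_{\rm cut}}$, so the error is $O(e^{-\eta_{\rm cut}})$.

To prove (11), we first show that $G$ is smooth in $(z_i,|\mathbf q_i|)$ up to the boundary of the domain. The quark propagators on line $i$ have denominators $(p-p_j)^2$, $(p-k)^2$, $(p'+p_j)^2$ and $(p'+k)^2$, where $p$ and $p'$ are the incoming and outgoing quark momenta. Multiplied by $z_i$, they stay away from zero. The momentum $q_1-p_j$ has positive plus and negative minus component, so it is strictly spacelike. Also $M>2m>m_H,m_Z$.

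Eikonal power counting then shows that $z_1^2z_2^2\mathbf q_1^4\mathbf q_2^4|\mathcal T|^2$ is smooth. By the electromagnetic Ward identity it vanishes quadratically at $\mathbf q_i=0$. Hence $G$ is smooth in polar coordinates, and so is $G_0$.

Next, $G=G_0$ at $z_1=z_2=0$, by (3) and (4). At $\mathbf q_i\to0$ only a real photon contributes. Its density matrix is $(1-z)\hat q^k\hat q^l+z^2\delta^{kl}/4$ [14], whose azimuthal average is $(1-z+z^2/2)\delta^{kl}/2$. So $G$ and $G_0$ have the same dependence on $z_i$ at $\mathbf q_i=0$. It follows that $d=G-G_0$ vanishes whenever $z_1|\mathbf q_1|=z_2|\mathbf q_2|=0$.

Finally, define $\pi_id=d|_{z_i=0}+d|_{\mathbf q_i=0}-d|_{z_i=0,\,\mathbf q_i=0}$. We have just shown that $\pi_1\pi_2d=0$, and therefore
$$d=(1-\pi_1)d+(1-\pi_2)\pi_1d .$$
Each operator $1-\pi_i$ integrates a bounded mixed derivative over a rectangle of area $z_i|\mathbf q_i|$. This proves (11).

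## 3. Results

We begin with the photon-photon component. We define it as the coefficient of $Q_1Q_2$ at fixed $Z$ charges, which is $\mathcal A_{VV}$ times the photon factors $e^2/\mathbf q_i^2$. In the normalization of [3], the on-shell matrix element is to be replaced by
$$\mathcal M=\frac{e^2S\,\mathcal A_{VV}}{|\mathbf q_1||\mathbf q_2|}.$$

Let $I(P)=1-2P\otimes\tilde P$ be the reflection along $P$. Set $V_i=1$ and $\zeta_i=0$ in (3), and use $\mathbf q_1=L_1+P_2=P_1+L_2$. This gives
$$
\mathcal A_{VV}=\beta_1E_1+\beta_2E_2+E_0,\tag{12}
$$
$$
E_1=I(L_1)I(P_2),\qquad E_2=I(P_1)I(L_2),\qquad E_0=-I(\mathbf q_1)-\frac{2\,c_1\otimes c_2}{\mathbf q_1^2}.
$$
This component is what one expects from dimensional reduction of the two-gluon vertex [7,8], with $\pm m$ as the extra momenta. The terms involving $m_Z$ and $m_H$ in (3) and (4) have no such counterpart.

**Polarization sum.** Define
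$$
w=\frac{\mathbf q_1^2\mathbf q_2^2}{P_1^2P_2^2},\qquad\rho=\frac{L_1^2L_2^2}{P_1^2P_2^2},\qquad\tau=\frac{P_1^2P_2^2}{D_1D_2}=(1-\beta_1)(1-\beta_2).
$$
Then $\beta_1\beta_2=\tau\rho$ and $\Delta=\tau(\rho-1)$. With $d_j=\tilde P_j-\tilde L_j$, direct expansion gives
$$
E_1+E_0=2d_1\otimes c_2,\qquad E_2+E_0=2c_1\otimes d_2,\qquad d_j^2=\frac{\mathbf q_2^2}{P_j^2L_j^2},\qquad c_1^2=\frac{\mathbf q_1^2L_2^2}{P_1^2},
$$
$$
c_1\cdot I(\mathbf q_1)c_2=\frac{\mathbf q_1^2}2(w-\rho-1),\qquad d_1\cdot c_1=\frac{P_2^2}{2L_1^2}(1-\rho-w).\tag{13}
$$
The relations for $c_2^2$ and $d_2\cdot c_2$ follow by exchanging the two $W$ bosons. The matrices $E_1,E_2$ are orthogonal, so
$$
{\rm Tr}\,E_0E_0^T=1+2w+2\rho,\qquad{\rm Tr}\,E_jE_0^T=w-\rho-2,\qquad{\rm Tr}\,E_1E_2^T=3-4w+\frac{(1-\rho-w)^2}\rho .
$$
Collecting terms,
$$
\boxed{\;{\rm Tr}\,\mathcal A_{VV}\mathcal A_{VV}^T=3\Delta^2+w\,(4-8\tau-2\Delta+2\tau w).\;}\tag{14}
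$$

As a check, let $\mathbf q_i\to0$. Then $\tau\to\xi_1\xi_2$ and $\Delta\to-2\,\mathbf q_1\cdot I(P_1)\mathbf q_2/M^2$. Put $\Upsilon=1/(\xi_1\xi_2)$ and $\mu=m^2/M^2$. The azimuthal average of $\sum|\mathcal M|^2$ becomes
$$2e^4\,(3-4\Upsilon+2\Upsilon^2-6\mu\Upsilon+6\mu^2\Upsilon^2),$$
which is the known on-shell result [15].

**Bounds.** For all masses, angles and virtualities,
$$
2\;\le\;\frac{P_1^2P_2^2}{e^4S^2}\sum|\mathcal M|^2\;\le\;\frac{291}{64}.\tag{15}
$$
Here $P_j^2$ is the squared transverse mass of $W_j$. In particular, $\mathcal M$ is bounded at fixed angle and virtualities, so the growth found in [6] for the photon diagrams alone is absent.

For the proof put $a=\sqrt\tau$, $b=\sqrt{\beta_1\beta_2}$ and $t=\tau w$. The Schwarz inequality gives $a+b\le1$. Applied to $d_1\cdot c_1$ in (13), it gives $|1-\rho-w|\le2\sqrt{\rho w}$, which is equivalent to $(a-b)^2\le t\le(a+b)^2$. By (14), the middle member of (15) equals
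$$
\varphi=\frac{3a^2(a^2-b^2)^2}t+2t+4-6a^2-2b^2 .
$$
This is convex in $t$. At the two endpoints it equals $4+4r+3r^2$, with $r=a(\pm b-a)\in[-1,\frac18]$. The maximum over this interval is $291/64$.

For the lower bound we distinguish two cases.

- If $a\le\frac12$, drop the first term and use $t\ge(a-b)^2$. This gives $\varphi\ge4-4a(a+b)\ge2$.
- If $a>\frac12$, the first two terms are at least $2\sqrt6\,a(a^2-b^2)\ge4a(a^2-b^2)$. The resulting bound decreases with $b$ and equals 2 at $b=1-a$.

**Large invariant mass.** Let $M\to\infty$ at fixed transverse momenta, with the gap extending beyond both $W$ bosons. For $\xi_2\to0$ we have $\beta_1\to0$ and $\beta_2\to1$. The Higgs term of (3) tends to $2\zeta_1\zeta_2m\,n\otimes\tilde P_2$, and it cancels the $\zeta_1\zeta_2$ part of $2C_2a_1\otimes\tilde P_2$. What remains is
$$
\mathcal A\to\frac{2\,c_1\otimes I(P_2)\bar c_2}{L_2^2},\qquad\bar c_2=V_2\mathbf q_2-\zeta_2mn-R_2\tilde P_2 .\tag{16}
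$$
The single-emission factor has the square
$$c_1^2=R_1V_1\frac{L_2^2}{P_1^2}+m^2\zeta_1(\zeta_1-2V_1).$$
For a single photon or $Z$, $4c_1^2/V_1^2$ agrees with Eq. (34) of [9] at zero total momentum transfer. This is an independent check of the mass terms.

For two photons, (14) tends to $4w$. The two end regions together give $d\Pi_2\to d^2\mathbf p_1/(4\pi^2S)$, and (15) shows that large $\mathbf p_1$ is negligible. Hence
$$
\sigma_{\gamma^*\gamma^*}\to\frac{8\pi\alpha^2}{m^2}F(\mathbf k^2),\qquad
F=\int_0^1\frac{m^2\,dy}{m^2+y(1-y)\mathbf k^2}=\frac{4m^2}{|\mathbf k|\sqrt{\mathbf k^2+4m^2}}\,{\rm artanh}\frac{|\mathbf k|}{\sqrt{\mathbf k^2+4m^2}} .\tag{17}
$$
The on-shell matrix element of [2,3] gives $F=1$. Equation (17) gives $F\approx0.86$ at $|\mathbf k|=m$ and $F\approx0.62$ at $|\mathbf k|=2m$. The on-shell approximation thus has an error that does not vanish as $M\to\infty$, even though $\mathbf q_i^2/M^2\to0$.

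**Longitudinal $W$ bosons.** In this limit the light-cone helicity of the forward $W$ coincides with its helicity in the pair rest frame. For photons, (16) gives its longitudinal fraction as
$$
\frac{(n\cdot c_1)^2}{c_1^2}=\frac{m^2\,\mathbf q_1^2}{P_1^2L_2^2}.
$$
The backward $W$ obeys the mirror formula with $\bar c_2$. Integrating over $\mathbf p_1$ for $\mathbf q_i^2\ll m^2$, we obtain
$$
\frac{\sigma_{L,\rm any}}{\sigma}\simeq\frac{\mathbf q_1^2}{3m^2},\qquad\frac{\sigma_{LL}}{\sigma}\simeq\frac{\mathbf q_1^2\mathbf q_2^2}{5m^4}.\tag{18}
$$
Both fractions vanish at large $M$ for on-shell photons. Double dissociation therefore produces a Standard Model $LL$ component that does not decrease with mass, in the channel used for new-physics searches.

**Gap survival.** With the on-shell matrix element, the large-mass cross section at fixed $x_1,x_2$ is a product of two fluxes. Then $\sigma_{DD}\sigma_{\rm el}=\sigma_{SD_1}\sigma_{SD_2}$ holds both with and without a veto, and this implies $S_{R,DD}=S_{R,SD_1}S_{R,SD_2}$.

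With the full neutral vertex, (1) and (16) give instead
$$
\frac{d\sigma^{(i,j)}}{d\ln x_1\,d\ln x_2}=\frac1{2\pi^2}\int\frac{d^2\mathbf l}{(\mathbf l^2+m^2)^2}\,\Psi_i(x_1,\mathbf l)\,\Psi_j(x_2,\mathbf l),\qquad i,j={\rm el,\,in}.
$$
Here $\mathbf l=\mathbf q_1-\mathbf p_1$ and
$$\Psi=\int\frac{d^2\mathbf q_1}\pi\,\mathcal F^{aa'}c_{1,a}\cdot c_{1,a'},$$
where $c_{1,a}$ is the coefficient of $\chi_1^a$ in $c_1$. For $x_1=x_2$ and the same veto on both sides, the Schwarz inequality gives
$$
\sigma_{DD}\,\sigma_{\rm el}\;\ge\;\sigma_{SD_1}\sigma_{SD_2}.\tag{19}
$$
Charged exchange only increases the left-hand side.

For the photon component, with elastic photons treated as real, (19) is strict and holds for all $x_1,x_2$. To see this, put $r=y(1-y)/m^2$ and average over the relative azimuth. For nonzero $\mathbf q_i$,
$$
\Big\langle\frac1{1+r\mathbf k^2}\Big\rangle=\frac1{\sqrt{(1+r\mathbf q_1^2+r\mathbf q_2^2)^2-4r^2\mathbf q_1^2\mathbf q_2^2}}>\frac1{(1+r\mathbf q_1^2)(1+r\mathbf q_2^2)} .
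$$
Both factors on the right decrease with $r$. Chebyshev's integral inequality in $y$ then gives
$$\langle F(\mathbf k^2)\rangle>F(\mathbf q_1^2)F(\mathbf q_2^2).$$
Integrating against the positive fluxes proves the claim. At small virtualities the difference of the two sides is $\frac{19}{180}\mathbf q_1^2\mathbf q_2^2/m^4$.

## 4. Conclusions

We have derived the gauge-invariant off-shell $W^+W^-$ vertex for neutral and charged exchange, Eqs. (3) and (4). It covers all nine helicity states and keeps the exact dependence on the virtualities and boson masses.

With this vertex, $k_T$-factorization reproduces the complete tree-level cross section for gap events with the error (11). The on-shell prescription of [2–4] leaves an error of order one for $|\mathbf q_i|\sim m_W$, however large the gap.

The photon-photon component has the closed form (14) and obeys the bounds (15). At large mass it depends on the pair transverse momentum through (17) and retains the longitudinal fractions (18). In [3] the factorization of the two dissociations was expected to be broken by soft processes. We find that the hard vertex already breaks it, in the direction (19).

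These results hold at tree level. We have not evaluated the constant in (11) or any LHC cross section. At a moderate gap such as $\eta_{\rm cut}=2.5$, the numerical calculation of [6] retains power corrections that (1) drops, and it includes soft rescattering. The gain over that calculation is an analytic matrix element with a gauge-independent photon component, valid without a matching scale.
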